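# Smoothness without analyticity in continuum percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Poisson Boolean model on $\mathbb R^d$, let $\chi(\lambda)$ be the mean volume of the cluster of the origin at intensity $\lambda$. We show that, for every radius distribution, $\chi$ is infinitely differentiable wherever it is finite. We then show that Kesten's analyticity theorem fails for this model: there are radius distributions with all moments finite for which $\chi$ is analytic at no subcritical intensity. Finally, we prove that the percolation probability is infinitely differentiable throughout the supercritical phase, again for every radius distribution. This settles a conjecture of Last, Penrose and Zuyev for random balls.

## 1 Introduction

**The model.** Fix $d\ge2$, $\lambda>0$ and a non-zero finite measure $\nu$ on $(0,\infty)$. Let $\xi$ be a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\lambda\,dx\,\nu(dr)$. We identify a point $(x,r)$ of $\xi$ with the open ball $B(x,r)$, and call $\Sigma$ the union of these balls. We do not normalize $\nu$, since multiplying it by a constant only rescales $\lambda$. General references are [13, 16].

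We always assume $\int r^d\,\nu(dr)<\infty$, as otherwise $\Sigma=\mathbb R^d$. Every bounded set then meets finitely many balls, and the percolation threshold $\lambda_c$ is positive and finite [8].

A *chain* of length $n$ from $A$ to $B$ is a sequence of $n$ distinct balls of $\xi$ in which consecutive balls meet, the first ball meets $A$ and the last one meets $B$. We write $A\leftrightarrow B$ if there is a chain from $A$ to $B$ or if $A\cap B\neq\emptyset$. Let $\mathcal C_x$ be the component of $x$ in $\Sigma$, with $\mathcal C_x=\{x\}$ if $x\notin\Sigma$. We use the convention $B(x,0)=\{x\}$, and $v_d$ is the volume of the unit ball.

**The subcritical phase.** Set
$$\chi(\lambda)=\chi_\nu(\lambda)=\mathbb E|\mathcal C_0|,\qquad \Lambda=\{\lambda>0:\chi(\lambda)<\infty\},\qquad \varphi(r)=(1+r)^d .$$
We need the following results of Gouéré and Théret [9].

**Theorem 1** ([9]). *If $\int r^{2d}\nu(dr)=\infty$, then $\Lambda$ is empty. Otherwise $\Lambda$ is a non-empty open interval, and for each $\lambda\in\Lambda$ there are $C,c,K>0$ such that, for all $n\geq1$ and $r,s\ge0$,*
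$$\mathbb P\big(\text{there is a chain of length } n \text{ whose first ball meets } B(0,1)\big)\le Ce^{-cn},\tag{1}$$
$$\int_{\mathbb R^d}\mathbb P\big(B(0,r)\leftrightarrow B(y,s)\big)\,dy\le K\varphi(r)\varphi(s).\tag{2}$$

When $\Lambda$ is not empty, it equals $(0,\lambda_c)$ if $d=2$ [1] or if $\nu$ has a finite moment of order $5d-3$ [6].

**Regularity in the intensity.** Kesten [12] proved that the mean cluster size of Bernoulli percolation is analytic where it is finite. His proof rests on the exponential tail of the cluster size. Last and Ziesche [15] obtained analyticity results for the subcritical random connection model, which covers constant radii. Georgakopoulos and Panagiotis [7] treated several other models, including the supercritical planar Boolean model with constant radii.

For bounded radii, Last, Penrose and Zuyev [14] proved that
$$\theta_A(\lambda)=\mathbb P(A\text{ meets an unbounded component of }\Sigma)$$
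is $C^\infty$ on $(\lambda_c,\infty)$ for every compact set $A$. In Section 7 of their paper they conjecture that boundedness can be replaced by a moment condition, and they raise the differentiability of other cluster functionals. Chebunin and Last [4] proved that the density of clusters is $C^1$ in a general marked model.

With unbounded radii, the number of balls in a subcritical cluster may have no moment of order larger than one [9]. Term-by-term differentiation of $\chi$ then breaks down. Our first result shows that no regularity of finite order is lost.

**Theorem 2.** *The function $\chi$ is $C^\infty$ on $\Lambda$. For every compact $J\subset\Lambda$ there is $C$ such that*
$$|\chi^{(n)}(\lambda)|\le C^{n+1}(n!)^2\qquad\text{for all }\lambda\in J,\ n\ge0 .$$

Our main result is that smoothness cannot be upgraded to analyticity. Let $\mathcal M$ be the set of non-zero finite measures on $(0,\infty)$ with all moments finite. We give it the topology of the norms $\|\rho\|_N=\int(1+r)^N|\rho|(dr)$, $N\geq 1$. It is a Baire space.

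**Theorem 3.** *For all $\nu$ in a dense $G_\delta$ subset of $\mathcal M$, the function $\chi_\nu$ is analytic at no point of $\Lambda$. In particular, there is a radius distribution with all moments finite for which $\chi$ is $C^\infty$ and nowhere analytic on $(0,\lambda_c)$.*

The singularities come from rare large balls, much as those found by Griffiths [10] in dilute ferromagnets come from rare large clusters. The theorem does not decide the question for a prescribed law, such as a Pareto law.

Finally, the conjecture of [14] holds with no extra moment condition.

**Theorem 4.** *For every compact set $A$, the function $\theta_A$ is $C^\infty$ on $(\lambda_c,\infty)$.*

Theorems 2, 3 and 4 are proved in Sections 2, 3 and 4 respectively. We use the Mecke formula [13] and the BK inequality for Poisson processes [2] throughout.

## 2 Proof of Theorem 2

The proof combines two lemmas. The first bounds derivatives by the size of minimal configurations, however many such configurations there are. It is an elementary relative of Håstad's switching lemma [11] and of the Fourier bounds for formulas of bounded width derived from it [17].

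**Lemma 5.** *Let $f$ be an increasing measurable $\{0,1\}$-valued function of the balls that meet a given bounded set. Let $w(\xi)$ be the largest cardinality of a minimal set $Y\subset\xi$ with $f(Y)=1$, and $w(\xi)=0$ if there is none. Then $\lambda\mapsto\mathbb E_\lambda f$ is entire and, for $n\ge1$,*
$$\Big|\frac{d^n}{d\lambda^n}\mathbb E_\lambda f\Big|\le n!\,(2/\lambda)^n\,\mathbb E_\lambda(w^n).$$

For $j\ge1$ and $r,s\geq0$, set
$$a_j(r,s)=\int_{\mathbb R^d}\mathbb P\big(\text{there is a chain of length } j\text{ from }B(0,r)\text{ to }B(y,s)\big)\,dy .$$

**Lemma 6.** *If $\lambda\in\Lambda$, there are $C,c>0$ such that $a_j(0,0)\le Ce^{-cj}$ for all $j$.*

**Proof of Theorem 2.** Let $\ell_x$ be the largest length of a chain from $0$ to $x$, with $\ell_x=0$ if there is none. Let $f_{x,m}$ indicate that there is such a chain all of whose balls meet $B(0,m)$. The functions
$$\chi_m(\lambda)=\int_{B(0,m)}\mathbb E_\lambda f_{x,m}\,dx$$
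increase to $\chi$. The minimal sets of $f_{x,m}$ are chains, so $w\le\ell_x$.

Let $[\lambda_1,\lambda_2]\subset\Lambda$. We apply Lemma 5, then monotonicity in $\lambda$ and Lemma 6 at $\lambda_2$. On this interval we get, for $n\ge1$,
$$|\chi_m^{(n)}|\le n!\,(2/\lambda_1)^n\int\mathbb E_{\lambda_2}(\ell_x^n)\,dx\le n!\,(2/\lambda_1)^n\sum_{j\geq1}j^nCe^{-cj}\le C_1^{n+1}(n!)^2 ,$$
with $C_1$ independent of $m$ and $n$. The Arzelà–Ascoli theorem concludes. $\square$

### 2.1 Proof of Lemma 5

For a finite set $Z$, a function $g$ on its subsets and $S\subset Z$, set
$$\nabla_Sg(Z)=\sum_{T\subset S}(-1)^{|T|}g(Z\setminus T).$$
Suppose that $g$ is increasing and $\{0,1\}$-valued, and that its minimal sets have at most $w$ elements. We claim that
$$\sum_{S\subset Z,\ |S|=n}|\nabla_Sg(Z)|\le(2w)^n .\tag{3}$$
This is clear if $n=0$ or $g\equiv0$. Otherwise fix a minimal set $Z_0$. If $S$ is non-empty and misses $Z_0$, then $g(Z\setminus T)=1$ for all $T\subset S$, so $\nabla_Sg(Z)=0$. If $z\in S\cap Z_0$, then
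$$\nabla_Sg(Z)=\nabla_{S\setminus z}\,g^+(Z\setminus z)-\nabla_{S\setminus z}\,g^-(Z\setminus z),$$
where $g^+(Y)=g(Y\cup\{z\})$ and $g^-(Y)=g(Y)$ for $Y\subset Z\setminus z$. Both functions satisfy the hypotheses with the same $w$. There are at most $w$ choices of $z$, so (3) follows by induction on $n$.

Now let $Z$ be the set of balls meeting the given bounded set. It is a finite Poisson process, so $\mathbb E_\lambda f$ is entire. Deleting each ball independently with probability $t$ gives
$$\mathbb E_{\lambda(1-t)}f=\mathbb E_\lambda\sum_{S\subset Z}(-t)^{|S|}\nabla_Sf(Z).$$
The right side converges absolutely because $\mathbb E(1+2|t|)^{|Z|}<\infty$. It remains to identify the coefficients of $t^n$ and to apply (3). $\square$

### 2.2 Proof of Lemma 6

We follow the argument used in [9] to prove (1). Cut a chain of length $i+j+1$ at its $(i+1)$-th ball. The Mecke formula and the BK inequality give
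$$a_{i+j+1}(r,s)\le\lambda\int a_i(r,u)\,a_j(u,s)\,\nu(du).$$
By (1), (2) and dominated convergence, $a_j\to0$ pointwise. Moreover $a_j(r,s)\le K\varphi(r)\varphi(s)$, and $\varphi\in L^2(\nu)$. Hence there is $p$ such that the operator $P$ on $L^2(\nu)$ with kernel $\lambda a_p$ has Hilbert–Schmidt norm at most $1/2$.

Write $j\geq 3$ as $j=2+k(p+1)+i$ with $1\le i\le p+1$. Then
$$a_j(0,0)\le\lambda\,\langle a_1(0,\cdot),P^ka_i(\cdot,0)\rangle\le\lambda K^2\|\varphi\|_{L^2(\nu)}^2\,2^{-k}.\qquad\square$$

## 3 Proof of Theorem 3

### 3.1 Preliminary results

We realize the model with measure $\mu+\rho$ as the superposition of two independent processes, made of $\mu$-balls and $\rho$-balls.

**Lemma 7.** *Let $\chi_\nu(\lambda)<\infty$, let $K$ be as in (2), and let $\rho\geq0$ satisfy $\lambda K\|\rho\|_{2d}\le1/2$.*

1. *If $0\le\mu\le\nu$, then $0\le\chi_{\mu+\rho}(\lambda)-\chi_\mu(\lambda)\le2\lambda K^2\|\rho\|_{2d}$.*
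2. *Suppose that $\nu$ has bounded support and that $\rho$ is carried by $(0,a]$, with $a\ge1$. Then, in the model $\nu+\rho$,*
$$\mathbb P\big(B(0,1)\leftrightarrow B(0,ua)^c\big)\le Ce^{-c\sqrt u}\qquad(u\ge1),$$
*where $C$ and $c$ do not depend on $\rho$ or $a$.*

**Proof.** Cut a chain from $0$ to $x$ at each of its $\rho$-balls. By the Mecke formula, the BK inequality and (2), chains with exactly $j$ such balls contribute at most $K(\lambda K\|\rho\|_{2d})^j$ to $\chi_{\mu+\rho}$. Summing over $j\ge1$ proves the first item.

In the same way, a chain from $B(0,1)$ with at least $j$ $\rho$-balls exists with probability at most $2^{d-j}$. Take $u$ large and $j=\lfloor\sqrt u/4\rfloor$. If a chain with fewer than $j$ $\rho$-balls joins $B(0,1)$ to $B(0,ua)^c$, then some component of the $\nu$-balls meets $B(0,ua)$ and has diameter at least $a\sqrt u$. By (1), this has probability at most $C(ua)^de^{-ca\sqrt u}$. $\square$

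For $0<4\delta<\lambda_0$, set
$$I=[\lambda_0-\delta,\lambda_0+\delta],\qquad\Omega=\{z\in\mathbb C:|z-\lambda_0|<2\delta\}.$$
Let $\mathcal A=\mathcal A(\lambda_0,\delta,M)$ be the set of $\nu\in\mathcal M$ such that $\chi_\nu$ agrees on $I$ with a function holomorphic on $\Omega$ and bounded by $M$.

**Proposition 8.** *The set $\mathcal A$ has empty interior.*

**Proof of Theorem 3.** We check that $\mathcal A$ is closed. Let $\nu_n\in\mathcal A$ converge to $\nu$, and let $\lambda\in I$. The approximations $\chi_m$ of Section 2 are continuous in the measure, so $\chi_\nu(\lambda)\le M$. The first item of Lemma 7, used twice with $\mu=\nu\wedge\nu_n$, gives $\chi_{\nu_n}(\lambda)\to\chi_\nu(\lambda)$. By Montel's theorem, $\nu\in\mathcal A$.

If $\chi_\nu$ is analytic at some point of $\Lambda$, then $\nu\in\mathcal A(\lambda_0,\delta,M)$ for some rational parameters. Proposition 8 and Baire's theorem conclude. $\square$

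### 3.2 Proof of Proposition 8

Suppose that $\mathcal A$ has an interior point. Measures with bounded support are dense in $\mathcal M$. So there are such a measure $\nu_0$ and an integer $N\ge2d$ such that
$$\nu_0+\rho\in\mathcal A\quad\text{whenever }\rho\ge0\text{ and }\|\rho\|_N\text{ is small enough.}\tag{4}$$

We add three atoms to $\nu_0$. The two larger radii let us read off from $\chi$ how far the cluster of a large ball sticks out of that ball. The smallest radius is tuned so that this distance is governed by chains of $k$ balls, whose number is proportional to $\lambda^k$. A suitable linear combination of these distances then varies too fast to be compatible with (4).

**Parameters and conventions.** Fix an integer $k\ge3$, to be chosen at the end. For $j\ge2$, set
$$u_j(z)=\int_{B(0,2)^{j-1}}\Big(2+\sum_{i=1}^{j-1}w_i\cdot e_d-z\Big)_+dw,\qquad V(x)=\int_{\mathbb R^{d-1}}u_k\big(x+|y|^2/2\big)\,dy .$$
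The function $u_j$ is Lipschitz and non-increasing, and it is positive exactly when $z<2j$. It is the volume of a section of a convex set, so it is log-concave by Prékopa's theorem. By the same theorem $V$ is log-concave. Moreover $V$ is $C^1$, with $V'<0$ on $(-\infty,2k)$.

We let $R\to\infty$ and set
$$s=(\log R)^2,\quad r=(\log R)^6,\quad\Delta=(\log R)^{10},\quad\eta=(\log R)^{-3},\quad L=R^{1/4}.$$
Define $t$ and $\mu$ by
$$(\lambda_0t)^k\,(R/r)^{(d-1)/2}\,V(2k-2)=\log2,\qquad\mu=\nu_0+t\,r^{-d}\delta_r .$$
Then $t=R^{-(d-1)/(2k)+o(1)}$, so $\|\mu-\nu_0\|_N\to0$.

All estimates are uniform in $\lambda\in I$. Implicit constants may depend on $k$, and $\widetilde O$ also hides powers of $\log R$. A quantity is *negligible* if it decays faster than every power of $R$.

We use the second item of Lemma 7 as follows. Suppose that the radii added to $\nu_0$ are at most $a$, where $a$ is at most a power of $R$. Outside an event of negligible probability, the components meeting a given ball of polynomial radius all have diameter at most $a(\log R)^4$. The largest of these diameters has polynomially bounded moments. By the Cauchy–Schwarz inequality, the exceptional event contributes a negligible amount to each expectation below.

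Let $\mathcal C(T)$ be the component of $B(0,T)$ in $\Sigma\cup B(0,T)$. In the model $\mu$, set
$$H_T=\sup\{x\cdot e_d:x\in\mathcal C(T)\}-T .$$

**Lemma 9.** *There is $p$, independent of $k$, with the following property. For large $R$ and every $T\in[R,R(\log R)^2]$, some function holomorphic on $\Omega$ and bounded by $R^p$ equals $\mathbb EH_T+\widetilde O(1/R)$ on $I$.*

**Proof.** For a bounded set $A$, let $W(A)$ be the average of $\sup_{x\in A}x\cdot e$ over unit vectors $e$. It is translation invariant. If $A$ contains $0$ and has diameter $D\le U/2$, then $A+B(0,U)$ is star-shaped, with radial function $U+\sup_{x\in A}x\cdot e+O(D^2/U)$. Therefore
$$|A+B(0,U)|=v_dU^d+dv_dU^{d-1}W(A)+O(U^{d-2}D^2).\tag{5}$$
By stationarity,
$$\mathbb E|\mathcal C(U)|=\mathbb E|\mathcal C_0+B(0,U)|.\tag{6}$$

Set $\alpha=R^{-N-1}$, $S=R^{N+2}$ and $\beta=S^{-N-1}$. We add an atom $\gamma\delta_U$ to a measure $\mu'$ in two situations: $\alpha\delta_T$ is added to $\mu$, or $\beta\delta_S$ is added to one of $\mu$ and $\mu+\alpha\delta_T$. By (4), all these measures belong to $\mathcal A$ for large $R$.

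Let $\Phi$ be the volume or $W$. We claim that
$$\frac{\mathbb E_{\mu'+\gamma\delta_U}\Phi(\mathcal C_0)-\mathbb E_{\mu'}\Phi(\mathcal C_0)}{\lambda\gamma}=\mathbb E_{\mu'}\int_{\mathcal C(U)}\big(\Phi(\mathcal C(U))-\Phi(\mathcal C_x)\big)\,dx+\widetilde O(\gamma U^{3d}).\tag{7}$$
Indeed, up to negligible errors, $\Phi(\mathcal C_0)=\widetilde O(U^d)$ and only added balls centered in $B(0,U(\log R)^5)$ matter. Their number is Poisson with mean $\widetilde O(\gamma U^d)$. The case of exactly one added ball gives the integral, after translating that ball to the origin. The remaining terms are absorbed in the error.

Write $\omega(\mu')=\mathbb E_{\mu'}W(\mathcal C_0)$. First take $U=S$ and let $\Phi$ be the volume. The components of the model $\mu'$ have diameter $\widetilde O(R)$. Thus $|\mathcal C(S)|=v_dS^d+X$ with $X=\widetilde O(S^{d-1}R)$, and $\mathbb EX$ is given by (5) and (6). The integral of $|\mathcal C_x|$ is $\widetilde O(S^dR^d)$. Hence
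$$\frac{\chi_{\mu'+\beta\delta_S}-\chi_{\mu'}}{\lambda\beta}=v_d^2S^{2d}+2dv_d^2S^{2d-1}\big(\omega(\mu')+\widetilde O(R^2/S)\big).\tag{8}$$

Next take $U=T$, $\mu'=\mu$ and $\Phi=W$. The components now have diameter $\widetilde O(1)$, and we have three estimates.

- The excess $|\mathcal C(T)|-v_dT^d$ is $\widetilde O(T^{d-1})$. By (5) and (6), its mean is $dv_dT^{d-1}\omega(\mu)+\widetilde O(T^{d-2})$.
- The excess $W(\mathcal C(T))-T$ is $\widetilde O(1)$. By isotropy, its mean is $\mathbb EH_T$.
- The mean of $\int_{\mathcal C(T)}W(\mathcal C_x)\,dx$ is $v_dT^d\omega(\mu)+\widetilde O(T^{d-1})$.

Thus (7) becomes
$$\frac{\omega(\mu+\alpha\delta_T)-\omega(\mu)}{\lambda\alpha v_dT^d}=T+(d-1)\,\omega(\mu)+\mathbb EH_T+\widetilde O(1/R).\tag{9}$$

Solve (8) for $\omega$ and substitute into (9). The error is $\widetilde O(R^2/(S\alpha T^d))=\widetilde O(1/R)$. Up to this error, $\mathbb EH_T$ is an affine combination of four functions $\chi_\nu$ with $\nu\in\mathcal A$. The coefficients are polynomials in $1/\lambda$, bounded on $\Omega$ by a power of $R$ whose exponent depends only on $d$ and $N$. Replacing each $\chi_\nu$ by its extension proves the lemma. $\square$

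Write the points of $\mathbb R^d$ as $(y,z)\in\mathbb R^{d-1}\times\mathbb R$. The *height* of a chain is the supremum of $z$ on its last ball. A chain is *short* if its union has diameter at most $\Delta$. A *column* is a set $Q\times\mathbb R$, where $Q$ is a cube of side $L$.

In the model $\mu$, consider the short chains that lie in a given column and whose first ball meets $\{z<0\}$. Let $Y\in[0,\Delta]$ be the maximum of $0$ and of their heights. For $z,u\ge0$, set
$$q(z)=-\log\mathbb P(Y\le z),\qquad h(u)=L^{1-d}\int_{\mathbb R^{d-1}}q\Big(u+\frac{|y|^2}{2R}\Big)\,dy .$$
Both functions depend on $\lambda$. They are non-increasing and vanish on $[\Delta,\infty)$.

**Lemma 10.** *Let $1\le j\le\log R$ and $T=j^{2/(d-1)}R$. Then*
$$\mathbb EH_T=\int_0^\infty\big(1-e^{-jh(u)}\big)\,du+\widetilde O(R^{-1/4}).$$

**Proof.** Translate $B(0,T)$ to the ball $B$ whose top is the origin. Outside an event of negligible probability, $H_T$ is the maximum of $0$ and of the heights of the short chains from $B$.

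Tile space by columns $Q_i\times\mathbb R$, shifted by an independent uniform vector. Let $H'$ be the same maximum, restricted to chains that lie in a single column. A given short chain fails to do so with probability $O(\Delta/L)$. Applying this to an optimal chain gives $\mathbb EH_T=\mathbb EH'+\widetilde O(1/L)$.

Now fix the shift. Let $y_i$ be the center of $Q_i$, and set $z_i=-|y_i|^2/(2T)$. Columns with $z_i<-2\Delta$ contribute neither to $H'$ nor to the sums and integrals below. For the other columns, $|y_i|=\widetilde O(R^{1/2})$. Over $Q_i$, both the upper boundary of $B$ and the function $-|y|^2/(2T)$ then stay within $\kappa=\widetilde O(R^{-1/4})$ of $z_i$.

In each column, compare $B$ with the half-spaces $\{z<z_i\pm\kappa\}$. The columns are independent, so for $u\ge2\kappa$,
$$\exp\Big(-\sum_iq(u-z_i-\kappa)\Big)\le\mathbb P(H'\le u)\le\exp\Big(-\sum_iq(u-z_i+\kappa)\Big).$$
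By scaling, $L^{1-d}\int q(u+|y|^2/(2T))\,dy=jh(u)$. Since $q$ is monotone, we obtain
$$e^{-jh(u-2\kappa)}\le\mathbb P(H'\le u)\le e^{-jh(u+2\kappa)}.$$
Integrating in $u$ proves the lemma. $\square$

**Lemma 11.** *There is $c>0$ such that, for large $R$,*

- *$h(rx)\ge R^c$ if $0\le x\le2k-2-\eta$;*
- *$h(rx)=(\log2)\,(\lambda/\lambda_0)^k\,V(x)/V(2k-2)+O(\eta)$ if $x\ge2k-2+\eta$;*
- *$h(rx)\le R^{-c}$ if $x\ge2k+\eta$.*

**Proof.** Let $\mathcal N_j$ count the chains of $j$ balls of radius $r$ that lie in the column, start from the lower half-space and have height greater than $rz$. By the Mecke formula,
$$\mathbb E\mathcal N_j=(\lambda t)^j(L/r)^{d-1}u_j(z)\,\big(1+O(r/L)\big).$$
For $j\in\{k-1,k\}$ and $z\geq0$, this is at most a negative power of $R$, because $k\ge3$.

*Lower bounds.* In $\mathbb E\mathcal N_j^2$, disjoint pairs of chains contribute at most $(\mathbb E\mathcal N_j)^2$. Pairs that share some but not all of their balls contribute $O(t)\,\mathbb E\mathcal N_j$. Pairs with the same balls contribute at most $j!\,\mathbb E\mathcal N_j$.

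When $z>2j-2$, the last contribution is exactly $\mathbb E\mathcal N_j$. Indeed, no chain with fewer balls reaches height $rz$, so there is no shortcut and the balls determine their order. The second moment inequality now gives
$$q(rz)\ge c\,t^{k-1}(L/r)^{d-1}u_{k-1}(z)\qquad(z\ge0),\tag{10}$$
$$q(rz)\ge(\lambda t)^k(L/r)^{d-1}u_k(z)\,(1-O(\eta))\qquad(z>2k-2).$$

*Upper bound.* Let $z\ge2k-2+\eta$. By (1), outside an event of negligible probability, the components of the $\nu_0$-balls that meet $Q\times[-\Delta,\Delta]$ have diameter less than $s$. Take a chain witnessing $Y>rz$, keep only its balls of radius $r$, and enlarge them to radius $r+s$. They form a chain from the lower half-space of height greater than $rz$. Since $s/r=o(\eta)$, this chain has at least $k$ balls.

The expected number of such chains with exactly $k$ balls is at most
$$(\lambda t)^k(L/r)^{d-1}\big(u_k(z)+O(s/r)\big),$$
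and it is zero if $z\ge2k+\eta$. Longer chains exist with probability $\widetilde O(t^{k+1}L^{d-1})$, as one sees by counting their first $k+1$ balls.

Altogether, for $z\ge2k-2+\eta$,
$$q(rz)=(\lambda t)^k(L/r)^{d-1}\Big(u_k(z)+O(\eta)\mathbf 1_{z<2k+\eta}+\widetilde O(t)\mathbf 1_{z\le\Delta/r}\Big).\tag{11}$$
Finally,
$$h(rx)=L^{1-d}(Rr)^{(d-1)/2}\int q\big(r(x+|y|^2/2)\big)\,dy .$$
The last two items follow from (11) and the definition of $t$. For the first, integrate (10) over $|y|^2\le\eta$. As $u_{k-1}(2k-2-\eta/2)$ is at least a power of $\eta$, we get $h(rx)\ge\eta^{C}/t$ for some $C$. $\square$

**End of the proof of Proposition 8.** Let $m$ be an odd integer with $m\sim(\log R)/50$. For $\zeta\in[0,1]$ and $w=2\zeta-1$, set
$$\Pi(\zeta)=(1-w^2)\Big(\frac{\sin(m\arcsin w)}{mw}\Big)^2 .$$
Up to sign, the numerator is the Chebyshev polynomial of degree $m$, whose coefficients have absolute sum at most $3^m$. Hence
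$$\Pi(\zeta)=\sum_{j=1}^{2m}c_j\zeta^j,\qquad\sum_jc_j=0,\qquad\sum_j|c_j|\le8\cdot81^m\le R^{1/8}.$$
On $[0,1]$ we have $0\le\Pi\le4\zeta(1-\zeta)$. Bernstein's inequality, applied to the quotient, gives $|\Pi'|=O(m)$.

Define
$$G(\lambda)=m\int_0^\infty\Pi\big(e^{-h(rx)}\big)\,dx=-\frac mr\sum_{j=1}^{2m}c_j\int_0^\infty\big(1-e^{-jh(u)}\big)\,du .$$
By Lemmas 9 and 10, $G$ is within $o(1)$ on $I$ of a function holomorphic on $\Omega$ and bounded by $R^{p+1/8}$.

On the other hand, $m^2\eta\to0$, so Lemma 11 gives
$$G(\lambda)=m\int_{2k-2}^{2k}\Pi\Big(2^{-(\lambda/\lambda_0)^kV(x)/V(2k-2)}\Big)\,dx+o(1).$$
Substitute $\sigma=\log(V(2k-2)/V(x))$, so that $dx=g(\sigma)\,d\sigma$. The function $g$ is continuous and positive on $[0,\infty)$. It is non-increasing because $V$ is log-concave. With $\tau_\lambda=km\log(\lambda/\lambda_0)$ and $\Psi_m(\tau)=\Pi(2^{-\exp(\tau/m)})$, we get
$$G(\lambda)=\int_{-\infty}^{\tau_\lambda}\Psi_m(\tau)\,g\Big(\frac{\tau_\lambda-\tau}m\Big)\,d\tau+o(1).$$

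From $\Pi\le(1-w^2)/(mw)^2$ we have $\Psi_m(\tau)\le\min(1,C\tau^{-2})$ with an absolute constant $C$. Moreover,
$$\Psi_m(\tau)\to\Psi(\tau)=\Big(\frac{\sin(\tau\log2)}{\tau\log2}\Big)^2,\qquad\int_{\mathbb R}\Psi=\frac\pi{\log2}<5 .$$
Let $F$ be the holomorphic approximation of $G$, divided by $g(0)$. By dominated convergence, for large $R$ we have $|F|\le5$ on $I$ and $|F|\le R^{p+1}$ on $\Omega$, and
$$F\big(\lambda_0e^{1/(km)}\big)-F(\lambda_0)\longrightarrow\int_0^1\Psi>0 .\tag{12}$$

Apply the two-constants theorem in the two half-discs with diameter $I$. It gives
$$|F(z)|\le5R^{C(p+1)|\operatorname{Im}z|/\delta}\qquad\text{for }|z-\lambda_0|\le\delta/2,$$
with $C$ absolute. By Cauchy's estimate, $|F'|\le C_1\log R$ within distance $1/\log R$ of $\lambda_0$, where $C_1$ does not depend on $k$.

If $k>100\lambda_0$, this estimate applies between the two points in (12). It yields $\int_0^1\Psi\le50\,C_1\lambda_0/k$, which is false for large $k$. $\square$

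## 4 Proof of Theorem 4

### 4.1 Preliminary results

Let $\nu_b$ be the restriction of $\nu$ to $(0,b]$. Dembin and Tassion [5] proved that $\lambda_c(\nu_b)\to\lambda_c(\nu)$ as $b\to\infty$, whenever $\int r^d\nu(dr)<\infty$. We also use two facts from [14, Sections 3 and 4] about models with bounded radii above their threshold.

- If $d=2$, the probability that the unbounded component contains no long-way crossing of a given $3a\times a$ rectangle decays exponentially in $a$.
- If $d\ge3$, there are $L,\gamma>0$ such that each point of $[0,L]\times\mathbb R^{d-1}$ belongs, with probability at least $\gamma$, to an unbounded component of the balls centered in this slab.

Fix a non-empty compact set $A$. Let $\mathcal C_A$ be the union of $A$ and of the components that meet it, and set $D=\sup\{|x|:x\in\mathcal C_A\}$.

**Lemma 12.** *Let $\lambda_1>\lambda_c$. There are $C,c>0$ such that $\mathbb P_\lambda(n\le D<\infty)\le Ce^{-cn}$ for all $n$ and all $\lambda\ge\lambda_1$.*

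**Proof.** Choose $b$ and $\lambda'$ with $\lambda_c(\nu_b)<\lambda'<\lambda_1$. Suppose first that $d=2$. Except with exponentially small probability, four rectangle crossings give a circuit that surrounds $A$, lies in $B(0,n)$ and belongs to an unbounded component. This excludes $n\le D<\infty$.

For $d\ge3$ we use the slab argument of [3], with the sprinkling of [14]. Take $L\ge2b$ and $\gamma$ as above for the measure $\lambda'\nu_b$. By symmetry and translation, we may assume $A\subset\{x_1<0\}$ and bound the probability that $\mathcal C_A$ is bounded and reaches $\{x_1\ge jL\}$.

Let $\xi_j$ consist of the balls of radius at most $b$ centered in $\{jL\le x_1<(j+1)L\}$. Let $\mathcal F_j$ be generated by the balls outside $\bigcup_{i\ge j}\xi_i$, and let $\mathcal C^j$ be the set $\mathcal C_A$ computed with these balls. For $j\ge1$, let $E_j$ be the event that $\mathcal C^j$ is bounded and reaches $\{x_1\ge jL-b\}$. The deleted balls lie in $\{x_1>jL-b\}$. Hence the event to be bounded implies $E_j$, and $E_{j+1}\subset E_j$.

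Condition on $\mathcal F_j$, and let $\pi$ be the probability that a ball of $\xi_j$ meets $\mathcal C^j$. There is a constant $\pi_0\in(0,1/2)$ such that $\pi\ge\pi_0$ whenever $\mathcal C^j$ reaches the middle of the slab.

- If $\pi<\pi_0$, then with probability at least $1/2$ we have $\mathcal C^{j+1}=\mathcal C^j$, and $E_{j+1}$ fails.
- If $\pi\ge\pi_0$, split $\xi_j$ into independent processes with intensities $\lambda'$ and $\lambda-\lambda'$. The second has a ball meeting $\mathcal C^j$ with probability at least $(1-\lambda'/\lambda_1)\pi_0$. With conditional probability at least $\gamma$, the center of this ball lies in an unbounded component of the first process. Again $E_{j+1}$ fails.

Thus $\mathbb P(E_{j+1})\le(1-c)\,\mathbb P(E_j)$ for some $c>0$. $\square$

### 4.2 End of the proof

We have $1-\theta_A=\sum_{n\geq0}\mathbb P(G_n)$, where $G_n=\{n\le D<n+1\}$. The event $G_n$ depends only on the balls that meet $B(0,n+1)$. Their number $N_n$ is Poisson with mean $\lambda m_n$, where $m_n\le C(1+n)^d$. Differentiating the Poisson density and using the Cauchy–Schwarz inequality, we get
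$$\Big|\frac{d^j}{d\lambda^j}\mathbb P_\lambda(G_n)\Big|\le\mathbb E_\lambda\big[\mathbf 1_{G_n}(N_n/\lambda+m_n)^j\big]\le C_j(1+n)^{dj}\,\mathbb P_\lambda(G_n)^{1/2},$$
locally uniformly in $\lambda$. By Lemma 12, each differentiated series converges locally uniformly on $(\lambda_c,\infty)$. $\square$
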